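\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{Giant Gravitons as Exact Fuzzy Manifolds at Finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
The dielectric description of giant gravitons in $AdS_7\times S^4$ and $AdS_5\times S^5$ is shown to hold for any finite number of gravitational waves. From the full symmetrised trace action we derive an energy bound, the configurations that saturate it, the exclusion principle, the vibration spectrum and families of non-spherical giants.

\section{Introduction}

A graviton with angular momentum $P_\phi$ in $AdS_m\times S^n$ is degenerate with a spherical brane, the giant graviton \cite{GST}. The brane has to fit inside the $S^n$, so $P_\phi$ cannot exceed the flux number $\tilde N$. This is the geometric form of the stringy exclusion principle. There are also dual giants, which grow inside $AdS_m$ \cite{dual}.

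Janssen, Lozano and Rodr\'{\i}guez-G\'omez obtained these branes from $N$ coincident gravitational waves, polarised into fuzzy manifolds by the dielectric effect \cite{Myers}. Their constructions \cite{JL,JLR1,JLR3} are collected in \cite{JLR}. A symmetric Ansatz is inserted in a non-Abelian Born-Infeld action, the symmetrised trace is replaced by an ordinary one at the cost of errors of order $N^{-2}$, and the energy is minimised over the radius. The macroscopic results are recovered at large $N$. Later applications also work in this limit \cite{HLP,MR}.

More is known in the plane wave limit, where the action reduces \cite{LR} to the polynomial BMN model \cite{BMN}. Its vacua and spectrum are known for all $N$ \cite{BMN,DSV}. Its non-spherical BPS solutions have been studied in the continuum, in special finite $N$ families, and to linear order around the vacua \cite{Mik2,BKL,HL}. This limit only contains giants much smaller than the $S^n$, and it does not see the exclusion principle.

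For the full Born-Infeld action in flat space, finite $N$ effects on fuzzy spheres were analysed in \cite{MPRS}. It is also known that BPS conditions linearise the symmetrised trace \cite{Brecher}, an idea that we use below. Energy bounds are usually argued by writing a sum of squares under the symmetrised trace. This is not sufficient at finite $N$, because the symmetrised trace of a square can be negative.

In this paper we remove the large $N$ limit and the spherical Ansatz. For $AdS_7\times S^4$ and $AdS_5\times S^5$, with sphere radius $L$, we show the following for every $N$ and $\tilde N$.
\begin{enumerate}
\item Fuzzy spheres solve all the matrix equations of motion, with energy exactly $N/L$. They are labelled by the partitions of $N$ into parts no larger than $\tilde N$.
\item Every other static matrix configuration at the centre of $AdS_m$ has strictly larger energy.
\item The vibration frequencies of a fuzzy giant are exactly those of the macroscopic brane. Finite $N$ only cuts off the spin.
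\item Each irreducible fuzzy giant belongs to a family of exact rotating solutions with $N$ complex parameters and BPS energy. These are matrix versions of the holomorphic giants of \cite{Mik1}.
\end{enumerate}
We also show that the dual giants of $AdS_4\times S^7$ and $AdS_5\times S^5$ are exact solutions. The main step is to let the background depend on the matrices also through the radial coordinate, as the prescription of \cite{Myers} requires. The action then takes a simple closed form. The second result uses in addition a theorem of Hein\"avaara on pairs of Hermitian matrices \cite{Hein}.

These are statements about the classical action of \cite{JL,JLR1}, in the coordinates given below. We do not consider string corrections to the symmetrised trace \cite{HT}. In Type IIB the action is singular at one point, where we smooth it, and the results hold however small the smoothed region is. Of the other two cases in \cite{JLR}, the fuzzy cylinder in $AdS_3\times S^3\times T^4$ has infinite $N$ from the start. The fuzzy $CP^2$ describing the M5-brane uses constrained coordinates, and our method does not cover it.

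\section{Macroscopic giant gravitons and their vibrations}

We write the metric as
\begin{equation}
ds^2=-\Big(1+\frac{r^2}{\tilde L^2}\Big)dt^2+\frac{dr^2}{1+r^2/\tilde L^2}+r^2d\Omega_{m-2}^2
+L^2\big(d\theta^2+\cos^2\theta\, d\phi^2+\sin^2\theta\, d\Omega_{n-2}^2\big),
\end{equation}
and set $\nu=n-3$, so that $L=\nu\tilde L/2$. Up to orientation the potentials are
\begin{equation}
C^{(n-1)}=(L\sin\theta)^{n-1}\,d\phi\wedge{\rm vol}(S^{n-2}),\qquad
C^{(m-1)}=-\tilde L^{-1}r^{m-1}\,dt\wedge{\rm vol}(S^{m-2}).
\end{equation}
A brane at $r=0$ that wraps the $S^{n-2}$ has energy \cite{GST}
\begin{equation}\label{macro}
E=\frac{P_\phi}{L}\sqrt{1+\tan^2\theta\Big(1-\frac{\tilde N}{P_\phi}\sin^\nu\theta\Big)^2}.
\end{equation}
The giant graviton is the minimum at $\sin^\nu\theta=P_\phi/\tilde N$, which exists for $P_\phi\le\tilde N$.

Its vibrations were computed in \cite{DJM}. A spherical harmonic of degree $d$ on the brane gives two modes inside the $S^n$, and one for each of the $m-1$ spatial directions of $AdS_m$. Their frequencies are
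\begin{equation}\label{DJM}
\frac{d}{L},\qquad \frac{d+\nu}{L}\qquad\text{and}\qquad\frac{d+\nu/2}{L},
\end{equation}
respectively. The BPS deformations of finite size are rigidly rotating branes, cut out of the sphere by holomorphic equations \cite{Mik1}.

\section{The action for gravitational waves at finite $N$}

We use units in which each wave carries one unit of $P_\phi$. Then $\tilde N=2L^3$ in $AdS_7\times S^4$ and $\tilde N=L^4/4$ in $AdS_5\times S^5$. When $E_{0i}=0$ the Lagrangian of \cite{JL,JLR1} is
\begin{equation}\label{action}
\begin{split}
{\cal L}&=-\STr\Big\{k^{-1}\sqrt{\big(-E_{00}-D_tX^i(\E Q^{-1})_{ij}D_tX^j\big)\det Q}\,\Big\}+{\cal L}_{CS},\\
Q&=1+\lambda\Theta\E,\qquad \Theta^{ij}=i[X^i,X^j],
\end{split}
\end{equation}
where $\E=(E_{ij})$ and $k$ is the length of the Killing vector $\partial_\phi$. In M-theory $\lambda=k$, and $E_{\mu\nu}$ is the metric transverse to $\partial_\phi$ plus $\lambda^{-1}{\rm i}_kC^{(3)}$. In Type IIB there is a second Killing vector, of length $l$. There $\lambda=kl$, and $E_{\mu\nu}$ is the metric transverse to both vectors minus $\lambda^{-1}{\rm i}_k{\rm i}_lC^{(4)}$. We keep the $U(N)$ gauge field in $D_t$, so the Gauss law is one of the equations of motion.

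The trace is symmetrised over all factors $X^i$, $D_tX^i$ and $[X^i,X^j]$, including the $X^i$ in the background fields \cite{Tseytlin,Myers}. The Weyl calculus \cite{Anderson} lets us do this without expanding. For Hermitian matrices $H=(H_1,\dots,H_p)$ and commuting variables $h=(h_1,\dots,h_p)$, set
\begin{equation}
\Sym[e^{i\xi\cdot h}]=e^{i\xi\cdot H},\qquad \STr F=\Tr\Sym[F],
\end{equation}
and extend to other functions by Fourier transformation. Let $K(H)$ be the convex hull of the expectation values of $H$. Since $\|e^{i\zeta\cdot H}\|\le\max_{h\in K(H)}|e^{i\zeta\cdot h}|$ for complex $\zeta$, the Paley-Wiener theorem shows that $\Sym$ is a distribution supported in $K(H)$. It is therefore defined on every function that is smooth near $K(H)$, and it depends smoothly on $H$. On polynomials it gives the symmetrised product, and it is the only continuous extension of that product. (See \cite{holo} for a recent use of this distribution in matrix models.)

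Two rules follow by checking them on exponentials.
\begin{itemize}
\item[(a)] $\Sym$ commutes with linear substitutions. In particular, if the matrices obey linear relations, $\Sym[F]$ depends only on the restriction of $F$ to the subspace defined by the same relations.
\item[(b)] $\delta\Sym[F]=\Sym[\partial_\alpha F\,\delta h_\alpha]$, where $\delta h_\alpha$ is a new variable standing for $\delta H_\alpha$. Moreover $\STr[h_\alpha F]=\Tr(H_\alpha\Sym[F])$.
\end{itemize}
Radial functions on $\mathbb R^3$ are easily evaluated. Let $\langle\cdot\rangle$ denote the average over unit vectors $\omega$. As $\omega\cdot x$ is uniformly distributed on $[-|x|,|x|]$, any smooth even $F$ satisfies
\begin{equation}\label{radial}
F(|x|)=\big\langle(uF)'(\omega\cdot x)\big\rangle,\qquad
\Sym[F(|x|)]=\big\langle(uF)'(\omega\cdot X)\big\rangle .
\end{equation}
For the Pauli matrices this gives $\STr(x^2-3)^2=-8$, although $X^2=3$. Thus nonlinear relations cannot be used under $\STr$, and $\STr$ is not positive.

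For two matrices there is a substitute for positivity. Theorem 1.4 of \cite{Hein}, applied to powers, states that for any Hermitian $N\times N$ matrices $H,H'$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
\begin{equation}\label{hein}
\Tr(aH+a'H')^p=p(p+1)\int(au+a's)^p\,d\mu(u,s)
\end{equation}
for all real $a,a'$ and all integers $p\ge1$. The same holds with absolute values on both sides. Taking $p=1$ shows that $|u|+|s|$ is integrable. Taking $p$ large shows that $\mu$ is supported in the rectangle $|u|\le\|H\|$, $|s|\le\|H'\|$. Powers of linear forms span the polynomials, so for every polynomial $g$
\begin{equation}\label{pos}
\STr g=N g(0,0)+\int D(D+1)g\;d\mu,\qquad D=u\partial_u+s\partial_s .
\end{equation}
The integrand vanishes at the origin, so the right hand side is continuous in the $C^3$ norm. By polynomial approximation, (\ref{pos}) holds for all $g$ that are smooth near the rectangle.

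\section{The exact microscopic description}

\subsection{$AdS_7\times S^4$ and $AdS_5\times S^5$: a common Lagrangian}

In $S^5$ we take the second Killing vector along the Hopf fibre of the $S^3$, as in \cite{JLR1}, so that $l=\frac12L\sin\theta$. In both backgrounds the quotient of the sphere by the Killing directions is a three-dimensional ball. We use the coordinates
\begin{equation}
x=\sin^\nu\!\theta\;\hat x,\qquad \hat x\in S^2,\qquad \nu=1,2 .
\end{equation}
These are embedding coordinates of the $S^4$, or the Hopf map of those of the $S^5$. All three become arbitrary Hermitian matrices $X_i$. Since $k=L\cos\theta$ vanishes at $|x|=1$, the action is defined when $K(X)$ lies in the open unit ball, that is, when
\begin{equation}\label{domain}
\|\omega\cdot X\|<1\quad\text{for all unit vectors }\omega .
\end{equation}
We assume this from now on. The matrices along $AdS_m$ can be set to zero consistently, by reflection symmetry. The Chern-Simons terms vanish in these two backgrounds for our choice of Killing vectors.

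For a vector $a$, write $[a]_{ij}=\epsilon_{ijk}a_k$. With a suitable orientation of $x$, both backgrounds give
\begin{equation}
\E=e^2\big(1+\tan^2\theta\,\hat x\hat x^T-\tan\theta\,[\hat x]\big),\qquad
e=\frac{L\sin\theta}{\nu|x|},\qquad
\lambda e^2=\kappa\,\frac{\sin\theta\cos\theta}{|x|},
\end{equation}
where $\kappa=\tilde N/2$. Using $[\hat x]^2=\hat x\hat x^T-1$ one finds
\begin{equation}
\E^{-1}=\frac{\cos^2\theta}{e^2}\big(1+\sqrt w\,[x]\big),\qquad
w=\frac{\tan^2\theta}{|x|^2}=
\begin{cases}\dfrac{1}{1-|x|^2}&\text{for }S^4,\\[3mm] \dfrac{1}{|x|(1-|x|)}&\text{for }S^5.\end{cases}
\end{equation}
Introduce the time $\tau=\nu t/L$ and the matrices
\begin{equation}\label{YV}
Y_i=-i\kappa\,\epsilon_{ijk}X_jX_k-X_i,\qquad V_i=\partial_\tau X_i+i[A,X_i],
\end{equation}
with commuting counterparts $y$ and $v$. Then $\Theta=-[x+y]/\kappa$. This is a linear substitution, so rule (a) allows it. The dependence on $[x]$ now cancels:
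\begin{equation}\label{cancel}
Q\E^{-1}=\E^{-1}+\lambda\Theta=\frac{\cos^2\theta}{e^2}\big(1-\sqrt w\,[y]\big).
\end{equation}
Since $e^2/\cos^2\theta=L^2w/\nu^2$, it follows that
\begin{equation}
\det Q=\cos^2\theta\,(1+wy^2),\qquad
D_tx\cdot\E Q^{-1}D_tx=w\,\frac{v^2+w(y\cdot v)^2}{1+wy^2}.
\end{equation}
With no approximation, the Lagrangian is therefore
\begin{equation}\label{master}
{\cal L}=-\frac1L\STr\F,\qquad \F=\sqrt{1+w\,(y^2-v^2)-w^2(y\cdot v)^2}.
\end{equation}
It has the form of four-dimensional Born-Infeld theory, with the BMN field strengths $V$ and $Y$ as electric and magnetic fields. The background enters through the single function $w(|x|)$.

We need only a few properties of $w$. Let a dot denote $u\,d/du$, and put
\begin{equation}
G(u)=u\,w(u),\qquad \eta=\frac{\dot G}{2G}.
\end{equation}
We call $w$ \emph{admissible} if it is smooth, even and positive on $(-1,1)$ and
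\begin{equation}\label{adm}
\eta>0,\qquad \dot\eta\ge-\eta/4,\qquad \ddot\eta\ge-\eta/4 .
\end{equation}
For $S^4$, $\eta=(1+u^2)/2(1-u^2)$ has non-negative Taylor coefficients, so $w$ is admissible. For $S^5$, $\eta=u/2(1-u)$ satisfies (\ref{adm}) for $u>0$. However $w$ is singular at $u=0$, where the circle used to obtain the Type IIB action by T-duality shrinks to zero size.

We smooth this singularity inside an arbitrarily small ball $u<\varepsilon$. Conditions (\ref{adm}) hold whenever the first two derivatives of $\log\eta$ with respect to $\log u$ are at least $-1/4$. For $u\ge\varepsilon$ both are positive. Going down from $u=\varepsilon$, let the slope decrease monotonically to $-1/4$, and keep it there until $\eta$ is close to $1/2$. Then bring the slope slowly back to zero, so that $\eta=1/2$ near $u=0$. The resulting $w$ is unchanged for $u\ge\varepsilon$, constant near the origin, and admissible. Sections 4.2 to 4.5 apply to every admissible $w$.

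\subsection{Spherical giants: the exclusion principle}

Consider static matrices with $Y=V=0$. By (\ref{YV}) this means
\begin{equation}\label{vac}
X_i=\frac{2}{\tilde N}J_i,\qquad [J_i,J_j]=i\epsilon_{ijk}J_k ,
\end{equation}
with irreducible blocks of dimensions $N_a$, $\sum_aN_a=N$. On the linear subspace $y=v=0$ we have $\F=1$, and all first derivatives of $\F$ vanish. By rules (a) and (b), the action is stationary under every variation of $X$ and $A$. Hence \emph{the configurations (\ref{vac}) solve the full equations of motion, with}
\begin{equation}
E=\frac NL=\frac{P_\phi}{L}\qquad\text{\emph{exactly}}.
\end{equation}

For a block of dimension $N_a$, the set $K(X)$ is a ball of radius $(N_a-1)/\tilde N$. This agrees with the finite $N$ definition of the radius proposed in \cite{MPRS}. Since $\tilde N$ is an integer, (\ref{domain}) is equivalent to
\begin{equation}\label{sep}
N_a\le\tilde N .
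\end{equation}
This is the exclusion principle, without any $1/N$ correction. The action is indeed singular at the next value. By (\ref{radial}), the inertia of the centre of mass is proportional to $\STr w=\Tr G'(X_3)$, which diverges at $N_a=\tilde N+1$.

The number of gauge inequivalent solutions (\ref{vac}) is thus the coefficient of $q^N$ in
\begin{equation}
\prod_{p=1}^{\tilde N}\frac{1}{1-q^p}.
\end{equation}
This is the half-BPS partition function of $\tilde N$ D3-branes or M5-branes at finite $\tilde N$ \cite{count}.

To compare with \cite{JLR}, take $X=\alpha J/\kappa$ with $J$ irreducible, so that $Y=(\alpha-1)X$. Then (\ref{radial}) gives the exact radial potential
\begin{equation}
E(\alpha)=\frac1L\sum_{u}\frac{d}{du}\Big[u\sqrt{1+(\alpha-1)^2u^2w(u)}\,\Big],
\end{equation}
where $u$ runs over the $N$ equally spaced eigenvalues of $X_3$. This sum is the midpoint rule for an integral over $|u|\le\alpha N/\tilde N$. The integral equals (\ref{macro}) at $\sin^\nu\theta=\alpha N/\tilde N$. The potential therefore has $1/N^2$ corrections, but they vanish at the minima $\alpha=0,1$.

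In $S^5$, solutions with all $N_a$ even do not probe the smoothed region. By rule (a), their energy and equations of motion involve only $\Sym[F]$ for functions $F(x)$. Let $RF$ be the Radon transform of $F$. The inversion formula gives $\Sym[F]=-\frac1{2\pi}\langle(RF)''(\omega,\omega\cdot X)\rangle$. This vanishes if $F$ is supported in $|x|<1/\tilde N$, because $\omega\cdot X$ has no eigenvalue of modulus less than $1/\tilde N$. Any smoothing inside that ball leaves these solutions intact.

\subsection{General static matrices: the energy bound}

We now show that \emph{any three Hermitian matrices obeying (\ref{domain}) have static energy}
\begin{equation}\label{bound}
E=\frac1L\STr\sqrt{1+w(|x|)\,y^2}\;\ge\;\frac NL ,
\end{equation}
\emph{with equality only for the fuzzy spheres (\ref{vac}).}

The trace involves six non-commuting matrices, but the function is radial in $x$ and in $y$ separately. Applying (\ref{radial}) twice gives
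\begin{equation}\label{ridge}
\sqrt{1+w(|x|)y^2}=\big\langle g(\omega\cdot x,\omega'\cdot y)\big\rangle,\qquad
g(u,s)=\partial_u\partial_s\Big[us\sqrt{1+w(u)s^2}\Big],
\end{equation}
averaged over two independent unit vectors. Each term involves only the two matrices $H=\omega\cdot X$ and $H'=\omega'\cdot Y$, so (\ref{pos}) applies to it. As $g(0,0)=1$, it remains to find the sign of $D(D+1)g$.

Put $\sigma=\sqrt{1+ws^2}$ and $c=\sigma^{-2}\in(0,1]$. Define $g_0=\partial_s(s\sigma)=2\sigma-\sigma^{-1}$ and $g_p=(s\partial_s)^pg_0$. From $s\partial_s\sigma^p=p(1-c)\sigma^p$ we get
\begin{equation}
\begin{split}
g_1&=\sigma(1-c)\,(2+c),\\
g_2&=\sigma(1-c)\,(2+c+3c^2),\\
g_3&=\sigma(1-c)\,(2+c-6c^2+15c^3).
\end{split}
\end{equation}
On $[0,1]$ we have $1-6c+15c^2>0$ and $6+3c+6c^2-15c^3\ge0$. Therefore
\begin{equation}\label{gineq}
0\le g_1\le g_2,\qquad 0\le g_3\le4g_1 .
\end{equation}

Let $\beta=\eta+\frac12$. The $g_p$ depend only on $ws^2$, so $u\partial_ug_p=(\beta-1)g_{p+1}$ and $Dg_p=\beta g_{p+1}$. Hence
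\begin{equation}
g=g_0+(\beta-1)g_1,\qquad Dg=(\beta+\dot\eta)g_1+\beta(\beta-1)g_2 .
\end{equation}
Applying $D+1$ and using $\beta(\beta-1)=\eta^2-\frac14$, we find
\begin{equation}
D(D+1)g=\beta\big(g_1-\tfrac14g_3\big)+\beta\eta^2g_3+(2\dot\eta+\ddot\eta)g_1+\big[2\beta\eta+(3\beta-1)\dot\eta\big]g_2 .
\end{equation}
The first two terms are non-negative by (\ref{gineq}). By (\ref{adm}) and (\ref{gineq}), the third is at least $-\frac34\eta g_2$ and the fourth is at least $\frac14(5\beta+1)\eta g_2$. Thus
\begin{equation}
D(D+1)g\ge\tfrac14(5\beta-2)\,\eta\,g_2 .
\end{equation}
Since $\beta>1/2$, this is non-negative, and it is strictly positive for $s\ne0$. Equation (\ref{pos}) then gives $\STr g\ge N$ for all $\omega,\omega'$, and averaging proves (\ref{bound}).

If equality holds, then $\STr g=N$ for all $\omega,\omega'$, by continuity. Each measure $\mu$ is then concentrated on $s=0$, and (\ref{hein}) gives $\Tr(\omega'\cdot Y)^2=6\int s^2d\mu=0$. So $Y=0$, as claimed.

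\subsection{Small fluctuations: the spectrum}

For given $X$, define a linear map on matrices by $\W H=\Sym[w(|x|)h]$, where $h$ stands for $H$. By (\ref{radial}) and rule (b), $\W H$ is the derivative of $\langle G(\omega\cdot X+\epsilon H)\rangle$ at $\epsilon=0$. In an eigenbasis of $\omega\cdot X$, with eigenvalues $u_a$, first order perturbation theory gives
\begin{equation}\label{Wpos}
\Tr(H^\dagger\W H)=\Big\langle\sum_{a,b}\frac{G(u_a)-G(u_b)}{u_a-u_b}\,|H_{ab}|^2\Big\rangle ,
\end{equation}
where the quotient means $G'(u_a)$ if $u_a=u_b$. Since $G'=2\eta w>0$, the map $\W$ is self-adjoint and positive definite throughout the domain (\ref{domain}).

Expand now around (\ref{vac}), with $X=J/\kappa+\xi$, and write $\J_i=[J_i,\,\cdot\,]$. To first order
\begin{equation}
Y=\M\xi,\qquad \M=-(1+\J\cdot S),\qquad V_i=\partial_\tau\xi_i-\frac i\kappa\J_iA ,
\end{equation}
where $(S_j)_{ik}=i\epsilon_{ijk}$ are the spin one matrices.

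We also restore the Cartesian matrices $U^a$ along $AdS_m$. They enter through $-E_{00}=1+U^2/\tilde L^2$, through their velocities, and through $\det Q$. By the formula for a block determinant, $\det Q$ is multiplied at this order by $1+\lambda^2\Theta^{ia}(\E Q^{-1})_{ij}\Theta^{ja}$. At $y=0$, (\ref{cancel}) gives $\lambda^2\E Q^{-1}=(\nu\kappa/L)^2$, a constant. Using $\tilde L=2L/\nu$, the complete quadratic Lagrangian is
\begin{equation}\label{quad}
{\cal L}_2=\frac1{2L}\Tr\big[V\cdot\W V-\M\xi\cdot\W\M\xi\big]
+\frac{\nu^2}{2L^3}\Tr\big[(\partial_\tau U^a)^2-U^a(\J^2+\tfrac14)U^a\big].
\end{equation}

Conjugation by $e^{i\alpha\cdot J}$ rotates the background matrices, and $w(|x|)$ is rotation invariant. So $\W$ commutes with the $\J_i$, and hence with $\M$. Being positive, it can be removed from (\ref{quad}) by absorbing $\W^{1/2}$ into $\xi$ and $A$. What remains is the quadratic BMN Lagrangian, which we diagonalise as in \cite{DSV}.

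The $N_a\times N_b$ block contains each spin $\ell=\frac12|N_a-N_b|,\dots,\frac12(N_a+N_b)-1$ of $\J$ once. Adding $S$ gives total spins $\ell+1$, $\ell$ (if $\ell>0$) and $\ell-1$ (if $\ell\ge1$). On these $\M$ equals $-(\ell+1)$, $0$ and $\ell$. Counting dimensions shows that the kernel of $\M$ consists exactly of the gauge modes $i[\Lambda,J]$. The physical frequencies are
\begin{equation}
\frac{\nu(\ell+1)}{L},\qquad \frac{\nu\ell}{L}\quad(\ell\ge1),\qquad \frac{\nu(\ell+\frac12)}{L},
\end{equation}
with multiplicities $2\ell+3$, $2\ell-1$ and $(m-1)(2\ell+1)$. There are no ghosts, tachyons or flat directions.

For a single giant, we label the modes by their total spin $j$. The frequencies are then
\begin{equation}
\frac{\nu j}{L}\ \ (1\le j\le N),\qquad
\frac{\nu j+\nu}{L}\ \ (0\le j\le N-2),\qquad
\frac{\nu j+\nu/2}{L}\ \ (0\le j\le N-1).
\end{equation}
\emph{These are exactly the macroscopic frequencies (\ref{DJM}), with $d=\nu j$, for every $N\le\tilde N$.} For the D3-brane they belong to the harmonics that are constant along the Hopf fibre. The zero frequency in (\ref{DJM}) is the shift of $\phi$, which is not a variable of the action.

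\subsection{Non-spherical giants: the holomorphic equation}

Write $Z=X_1+iX_2$ and $Y_\pm=Y_1\pm iY_2$, and similarly for $V$. Then
\begin{equation}
Y_3=\tfrac\kappa2[Z,Z^\dagger]-X_3,\qquad Y_+=\kappa[X_3,Z]-Z .
\end{equation}
Given a polynomial $f$, consider the equations
\begin{equation}\label{holo}
\W Y_3=0,\qquad \W Y_-=f(Z).
\end{equation}
For $\W=1$ they reduce to the plane wave equations of \cite{Mik2}. We first show that \emph{every solution of (\ref{holo}) gives an exact rotating solution of (\ref{master})}.

Since $\W$ is positive, $Y_3=0$. Let the matrices rotate as $Z(\tau)=e^{i\tau}Z(0)$, with $X_3$ constant and $A=-\kappa X_3$. Then
\begin{equation}
Y_3=V_3=0,\qquad V_+=-iY_+ .
\end{equation}
These relations are linear. On the subspace they define, $y^2=v^2$ and $y\cdot v=0$, so $\F=1$ and $d\F=w(y\cdot dy-v\cdot dv)$. Rules (a) and (b) then give, for an arbitrary variation,
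\begin{equation}
\begin{split}
L\,\delta{\cal L}&=\Tr\big(\W V\cdot\delta V-\W Y\cdot\delta Y\big)={\rm Re}\,\Tr\big[(\W Y_-)\,\delta(iV_+-Y_+)\big]\\
&={\rm Re}\,\Tr\Big[e^{-i\tau}f(Z(0))\Big((i\partial_\tau+1)\delta Z-[\delta A+\kappa\,\delta X_3,Z]\Big)\Big].
\end{split}
\end{equation}
The first term in the last line is a total derivative. The second vanishes because $f(Z(0))$ commutes with $Z$. So all the equations of motion hold, including the Gauss law.

The energy is $(N+\Tr V\cdot\W V)/L$. The angular momentum in the $(x_1,x_2)$ plane is $P_{12}=\nu^{-1}\Tr(\partial_\tau X\cdot\W V)$, and by the Gauss law we may replace $\partial_\tau X$ by $V$ in it. We thus obtain the BPS relation
\begin{equation}\label{bps}
E=\frac{P_\phi+\nu P_{12}}{L},
\end{equation}
again with no corrections. Here $P_{12}>0$ unless $Y=0$.

We now show that \emph{near any fuzzy sphere (\ref{vac}), equations (\ref{holo}) have a solution for every $f$ of degree less than $N$ with sufficiently small coefficients}. Define Hermitian matrices $R_i(X,f)$ by $R_3=\W Y_3$ and $R_1-iR_2=\W Y_--f(Z)$. They obey the identity
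\begin{equation}\label{bianchi}
[X_i,R_i]=0\qquad\text{for all }X\text{ and }f .
\end{equation}
Indeed, the terms containing $f$ give $[Z,f(Z)]$ and its adjoint, which vanish. For the remaining terms, rule (b) applied to a conjugation gives
\begin{equation}
i[X_i,\W Y_i]=-\frac1\kappa\Sym\big[\epsilon_{ijk}\,y_i\,\partial_jw\,(x_k+y_k)\big]+\W\big(i[X_i,Y_i]\big).
\end{equation}
The first term is zero because $\nabla w$ is parallel to $x$. The second is zero by the Jacobi identity.

Let $T$ be the space of gauge modes $i[\Lambda,J]$, and take $X=J/\kappa+\xi$ with $\xi\in T^\perp$. The derivative of $R$ with respect to $\xi$ at $\xi=f=0$ is $\W\M$. By Section 4.4 this map is self-adjoint with kernel $T$, so it is invertible on $T^\perp$. The implicit function theorem gives a unique small $\xi(f)$, smooth in $f$, for which $R$ lies in $T$.

So $R_i=i[\Lambda,J_i]$, where $\Lambda$ can be taken orthogonal to the commutant of the $J_i$. By (\ref{bianchi}), $[X_i,[J_i,\Lambda]]=0$. At $\xi=0$ the map $\Lambda\mapsto[X_i,[J_i,\Lambda]]$ is $\J^2/\kappa$, which is injective on such $\Lambda$. It remains injective for small $\xi$. Therefore $\Lambda=0$ and $R=0$, which is (\ref{holo}).

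Take $J$ irreducible and $f=\sum_{\ell<N}f_\ell z^\ell$. Let $w_\ell>0$ be the eigenvalue of $\W$ on spin $\ell$. To first order in $f$ the solution is
\begin{equation}
\xi_3=0,\qquad \xi_1-i\xi_2=-\sum_{\ell=0}^{N-1}\frac{f_\ell}{(\ell+1)w_\ell}\Big(\frac{J_+}{\kappa}\Big)^\ell .
\end{equation}
These directions are independent and orthogonal to the gauge orbit, and the stabiliser of $J$ acts trivially. We therefore have a family of gauge inequivalent exact solutions with $N$ complex parameters, for each $N\le\tilde N$.

To identify these solutions, replace commutators by Poisson brackets on a surface $x_3(z,\bar z)$. The vector $x+y$ is then normal to the surface, and $y_3=0$ gives $y_-=-\partial_z|x|^2$. In both backgrounds it follows that $wy_-=2\nu\,\partial_z\log\cos\theta$. The second equation in (\ref{holo}) integrates to
\begin{equation}
\cos\theta=\Big|\exp\Big(\frac1\nu\int^zf(z')\,dz'\Big)\Big| .
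\end{equation}
This is the projection to the $x$ space of a giant on which $\cos\theta\,e^{i\phi}$ is a holomorphic function of $z$, as in \cite{Mik1}.

\subsection{Dual giants in $AdS_4\times S^7$ and $AdS_5\times S^5$: the Chern-Simons coupling}

In $AdS_4\times S^7$ we place the waves at $\theta=0$, where $k=L$. We use the coordinates $x=(r/\tilde L)\,\hat x$ on $AdS_4$, and define $Y$ and $V$ by (\ref{YV}) with $\kappa=L\tilde L^2$ and $\tau=t/\tilde L$. With $b=x+y$ we have
\begin{equation}
-E_{00}=1+x^2,\qquad \tilde L^2Q\E^{-1}=1+xx^T-[b].
\end{equation}
The last matrix has determinant $(1+b\cdot x)^2+y^2$, and the symmetric part of its adjugate is $1+x^2-xx^T+bb^T$. The dielectric coupling to $C^{(3)}$ now contributes ${\cal L}_{CS}=L^{-1}\STr(b\cdot x)$, for a suitable orientation of $x$. Altogether
\begin{equation}\label{dualL}
{\cal L}=-\frac1L\STr\bigg\{\sqrt{(1+b\cdot x)^2+y^2-v^2+\frac{(x\cdot v)^2-(b\cdot v)^2}{1+x^2}}\;-\;b\cdot x\bigg\}.
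\end{equation}
Near the subspace $y=v=0$ the function in braces equals $1$ up to terms quadratic in $y$ and $v$. As in Section 4.2, \emph{$X=J/\kappa$ is an exact solution with $E=N/L$ for every $N$-dimensional representation of $SU(2)$}. Here $x$ ranges over all of $\mathbb R^3$, so there is no analogue of (\ref{sep}). This agrees with the macroscopic dual giants \cite{dual}.

In $AdS_5\times S^5$ we take the second Killing vector along the Hopf fibre of the $S^3\subset AdS_5$, and set $x=(r/L)^2\hat x$, $\kappa=L^4/8$ and $\tau=2t/L$. The same computation gives (\ref{dualL}) with each of $x$, $y$, $b$ and $v$ multiplied by $|x|^{-1/2}$. After any positive smoothing of this factor near the origin, the function in braces is still $1$ up to quadratic terms. The fuzzy dual giants are therefore exact in this background as well.

\end{document}
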